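\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\G}{\Gamma}
\newcommand{\fX}{{\mathfrak{X}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Homeo}{{\rm Homeo}}

\begin{document}

\title{Classification of nilpotent Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary: 37B05, 37C85; Secondary: 20E18, 20F18}

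\thanks{Keywords: odometers, continuous orbit equivalence, return equivalence, Malcev completion, group laws}

\begin{abstract}
We show that two minimal equicontinuous Cantor actions of finitely generated groups are continuously orbit equivalent if and only if they are return equivalent by adapted sets of the same index. No form of freeness is assumed. For virtually nilpotent groups we deduce a complete classification up to continuous orbit equivalence, by a compact subgroup and a Haar measure in an adelic group, and we determine which invariants occur. We also show that the virtual laws of a virtually nilpotent acting group are exactly the information about it that continuous orbit equivalence of effective actions preserves, and that the rigidity fails for every minimal action of such a group which is not equicontinuous.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

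A \emph{Cantor action} $(\fX,\G,\Phi)$ is an action of a countable group $\G$ by homeomorphisms of a Cantor space $\fX$. It is an \emph{odometer} if it is minimal and equicontinuous, and a \emph{nilpotent Cantor action} if in addition $\G$ is finitely generated and virtually nilpotent.

Cortez and Medynets \cite{CM2016} proved that free odometers of finitely generated groups are continuously orbit equivalent exactly when they become isomorphic on passing to suitable subgroups of the same finite index; see also Li \cite{Li2018}. For $\G=\mZ^d$ there is a classification by subgroups of $\mQ^d$, due to Giordano, Putnam and Skau \cite{GPS2019} and to Merenkov and Sabitova \cite{MS2022}.

For actions which are not free, one compares instead the groups of return maps to small clopen sets. This leads to the notion of \emph{return equivalence}. For finitely generated groups, Hurder and Lukina showed that continuous orbit equivalence implies return equivalence for stable odometers \cite{HL2020,HL2021}, and then for locally quasi-analytic odometers \cite[Theorem~4.1]{HL2022}. The latter is the most general earlier result that we know. It yields the main theorem of \cite{HL2022}: if an action of a finitely generated group is continuously orbit equivalent to a nilpotent Cantor action, then the two are return equivalent; the groups are both virtually nilpotent if the actions are effective, and are commensurable if the actions are topologically free. The classification of nilpotent Cantor actions is left open there.

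These proofs use local freeness to turn the orbit equivalence into a cocycle, so they do not apply, for instance, to weakly branch groups acting on boundaries of rooted trees. Our first result removes this hypothesis and supplies the converse. The terminology is explained in Section~\ref{sec-basics}.

\begin{thm}\label{thm-main}
Let $(\fX_1,\G_1,\Phi_1)$ be an odometer and $(\fX_2,\G_2,\Phi_2)$ a Cantor action, with $\G_1$ and $\G_2$ finitely generated. The following are equivalent.
\begin{enumerate}
\item The actions are continuously orbit equivalent.
\item The action $\Phi_2$ is an odometer, and the actions are return equivalent by adapted sets $W_i\subset \fX_i$ with $[\G_1:\G_{1,W_1}]=[\G_2:\G_{2,W_2}]$.
\end{enumerate}
\end{thm}

Thus every invariant of return equivalence, such as the type and the commensurability class of the typeset of \cite{HLtype}, is an invariant of continuous orbit equivalence for all odometers of finitely generated groups. Example~\ref{ex-square} shows that the condition on indices cannot be omitted. The proof is short. It works inside the topological full group, and no cocycle appears. It also gives the following, in which minimality is not required.

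\begin{cor}\label{cor-class}
Let $\cC$ be a class of groups closed under taking subgroups, quotients, finite direct products and overgroups of finite index. If an effective Cantor action of a finitely generated group $\G_2$ is continuously orbit equivalent to an equicontinuous action of a group in $\cC$, then $\G_2\in\cC$.
\end{cor}

This applies to the virtually nilpotent, virtually polycyclic, virtually solvable, amenable and torsion groups.

We turn to the classification. Let $\fg\neq 0$ be a finite-dimensional nilpotent Lie algebra over $\mQ$, and let $\mA=\mQ\otimes\widehat{\mZ}$ be the ring of finite adeles. The Baker--Campbell--Hausdorff formula makes $\fg$ and $\fg\otimes\mA$ into groups $G_\mQ\subset G_\mA$. For a finite group $F\subset\Aut(\fg)$, set $L_\mQ=G_\mQ\rtimes F$ and $L_\mA=G_\mA\rtimes F$.

\begin{defn}\label{def-datum}
An \emph{adelic datum} $(\fg,F,D,\mu)$ consists of $\fg$ and $F$ as above, together with
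\begin{enumerate}
\item a compact subgroup $D\subset L_\mA$ which projects onto $F$ and meets the center of $G_\mQ$ trivially;
\item a Haar measure $\mu$ on $L_\mA$ such that $1/\mu(K)$ is an integer for some compact open subgroup $K\supset D$.
\end{enumerate}
A \emph{weak isomorphism} of data is a Lie algebra isomorphism $\phi\colon\fg_1\to\fg_2$ with $\phi F_1\phi^{-1}=F_2$, such that the induced map $\phi_*\colon L_{1,\mA}\to L_{2,\mA}$ takes $D_1$ to a conjugate of $D_2$. It is an \emph{isomorphism} if $\phi_*$ also takes $\mu_1$ to $\mu_2$.
\end{defn}

\begin{thm}\label{thm-classify}
Every nilpotent Cantor action determines an adelic datum, up to isomorphism, with the following properties.
\begin{enumerate}
\item Two nilpotent Cantor actions are continuously orbit equivalent if and only if their data are isomorphic.
\item They are return equivalent if and only if their data are weakly isomorphic.
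\item Every adelic datum comes from a topologically free nilpotent Cantor action.
\end{enumerate}
\end{thm}

Theorem~\ref{thm-classify} covers non-free actions, including the wild actions constructed in \cite{HL2023}. For $\G=\mZ^d$ it reduces to the known classification; see Example~\ref{ex-abelian}.

Next we ask what a continuous orbit equivalence remembers about the acting group. By \cite[Theorem~1.2]{HL2022}, it remembers the virtual nilpotency class. Call a word a \emph{virtual law} of $\G$ if it is a law in some subgroup of finite index. Write $\G_1\sim\G_2$ if the two groups admit effective odometers which are continuously orbit equivalent.

\begin{thm}\label{thm-laws}
Two infinite, finitely generated, virtually nilpotent groups have the same virtual laws if and only if they are joined by a finite chain of such groups in which consecutive terms are related by $\sim$.
\end{thm}

So the set of virtual laws is an invariant of the acting group, and every other invariant is a function of it. Finally, we show that equicontinuity is necessary for the rigidity.

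\begin{thm}\label{thm-converse}
Let $(\fX,\G,\Phi)$ be a minimal Cantor action of a finitely generated group. Assume that $\G$ is virtually nilpotent, or that $\Phi$ is topologically free. If $\Phi$ is not equicontinuous, then it is continuously orbit equivalent to an effective action of a finitely generated group $\G'$, such that the two actions are not return equivalent and $\G'$ is not virtually nilpotent.
\end{thm}

For actions of $\mZ$, the statement about $\G'$ follows from a theorem of Matui \cite{Matui2013}. We do not know whether Theorem~\ref{thm-converse} holds for all minimal actions of finitely generated groups. Finite generation of the second group is also necessary for the rigidity, by Proposition~\ref{prop-acting}.

Section~\ref{sec-basics} contains the definitions. In Section~\ref{sec-equi} we compare the invariant partitions of two actions with the same full group, and prove Corollary~\ref{cor-class}. Theorems~\ref{thm-main} and~\ref{thm-converse} are proved in Section~\ref{sec-return}, Theorem~\ref{thm-classify} in Section~\ref{sec-nilpotent}, and Theorem~\ref{thm-laws} in Section~\ref{sec-laws}.

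\section{Cantor actions}\label{sec-basics}

We follow the terminology of \cite{HL2022}, and write $gx$ for $\Phi(g)(x)$.

\subsection{Basic concepts}
An action is \emph{effective} if $\Phi\colon\G\to\Homeo(\fX)$ is injective, \emph{minimal} if all orbits are dense, and \emph{equicontinuous} if $\Phi(\G)$ is an equicontinuous family. A \emph{partition} always means a finite partition into non-empty clopen sets, called \emph{cells}. It is \emph{invariant} if $\G$ permutes the cells. The following lemma is well known.

\begin{lemma}\label{lem-partitions}
For a Cantor action, the following are equivalent: the action is equicontinuous; every clopen set has a finite orbit; every partition is refined by an invariant partition.
\end{lemma}

\begin{proof}
Suppose the action is equicontinuous, and let $U$ be clopen. Choose $\delta$ so that no element of $\G$ sends two points at distance less than $\delta$ to points on opposite sides of $U$. Fix a partition of mesh less than $\delta$. Every translate of $U$ is a union of its cells, so the orbit of $U$ is finite. If clopen sets have finite orbits, then a partition has finitely many translates, and their common refinement is invariant. Finally, given an invariant partition of mesh less than $\e$, the least distance between two of its cells serves as $\delta$ in the definition of equicontinuity.
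\end{proof}

A non-empty clopen set $U$ is \emph{adapted} if each translate $gU$ equals $U$ or is disjoint from it. Let $\G_U$ be its stabilizer, and call $k(U)=[\G:\G_U]$ the \emph{index} of $U$. The \emph{holonomy group} $H_U\subset\Homeo(U)$ consists of the restrictions to $U$ of elements of $\G_U$. Its action on $U$ is the \emph{holonomy action}. Every cell of an invariant partition is adapted. For a minimal action, the following facts are immediate from the definitions.
\begin{itemize}
\item[(A1)] The translates of an adapted set $U$ form an invariant partition with $k(U)$ cells. They have isomorphic holonomy actions, and these are minimal. If $\G$ is finitely generated, so is $H_U$.
\item[(A2)] A non-empty intersection of two adapted sets is adapted.
\item[(A3)] If $U$ is adapted, a subset $V\subset U$ is adapted for $\G$ if and only if it is adapted for $H_U$. The two holonomy groups on $V$ coincide, and $k(V)/k(U)$ is the index of $V$ for the action of $H_U$.
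\end{itemize}

If the action is effective and $\cP$ is an invariant partition, then the subgroup $\G_\cP$ preserving every cell has finite index in $\G$, and restriction gives an embedding
\begin{equation}\label{eq-embed}
\G_\cP\hookrightarrow\prod_{W\in\cP}H_W .
\end{equation}
This embedding is used in the same way in \cite[Section~5]{HL2022}.

\subsection{Fixed points}
An action is \emph{topologically free} if no non-trivial element is the identity on a non-empty open set. By Baire's theorem, some point then has trivial stabilizer. We call an adapted set \emph{quasi-analytic} if its holonomy action is topologically free. Translates and adapted subsets of such a set are again quasi-analytic.

A group is \emph{Noetherian} if all of its subgroups are finitely generated. Finitely generated virtually nilpotent groups have this property. For odometers the next lemma is \cite[Theorem~1.6]{HL2020}; we need it without equicontinuity.

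\begin{lemma}\label{lem-noether}
A minimal Cantor action of a Noetherian group has a quasi-analytic adapted set.
\end{lemma}

\begin{proof}
For a non-empty open set $V$, let $N(V)\subset\G$ be the subgroup acting as the identity on $V$. Let $N$ be maximal among these subgroups, and let $U\ne\emptyset$ be the interior of the set of points fixed by all of $N$. By maximality, $N(V)=N$ for every non-empty open $V\subset U$. If $gU\cap U\neq\emptyset$, then
$$N=N(gU\cap U)=g\,N(U\cap g^{-1}U)\,g^{-1}=gNg^{-1},$$
so $gU=U$. The distinct translates of $U$ are therefore disjoint open sets, and they cover $\fX$ by minimality. Hence $U$ is clopen and adapted. An element which is the identity on a non-empty open subset of $U$ lies in $N$, so it is the identity on $U$.
\end{proof}

\subsection{Equivalences of Cantor actions}
Two actions are \emph{isomorphic} if they are conjugate by a homeomorphism, up to an isomorphism of the acting groups. Two minimal Cantor actions are \emph{return equivalent by $W_1$ and $W_2$} if these are adapted sets whose holonomy actions are isomorphic.

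A homeomorphism $h\colon\fX_1\to\fX_2$ is a \emph{continuous orbit equivalence} if there are continuous maps $\alpha\colon\G_1\times\fX_1\to\G_2$ and $\beta\colon\G_2\times\fX_2\to\G_1$ such that
$$h\circ\Phi_1(g)=\Phi_2(\alpha(g,x))\circ h \ \text{ near } x, \qquad h^{-1}\circ\Phi_2(g')=\Phi_1(\beta(g',y))\circ h^{-1} \ \text{ near } y,$$
for all $(g,x)\in\G_1\times\fX_1$ and $(g',y)\in\G_2\times\fX_2$.

The \emph{topological full group} $[[A]]$ of a group $A\subset\Homeo(\fX)$ consists of the homeomorphisms which agree, on each cell of some partition, with an element of $A$. If $B\subset[[A]]$, then $[[B]]\subset[[A]]$. Use $h$ to identify $\fX_1$ with $\fX_2$, and set $A=\Phi_1(\G_1)$ and $B=\Phi_2(\G_2)$. By compactness, $h$ is a continuous orbit equivalence exactly when $[[A]]=[[B]]$. In that case the actions have the same orbits, so minimality is preserved.

\section{Equicontinuous actions}\label{sec-equi}

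The actions in this section need not be minimal. Let $A\subset\Homeo(\fX)$ be a group and $\cP$ an $A$-invariant partition. Let $A[\cP]$ be the set of homeomorphisms which agree, on each cell of $\cP$, with an element of $A$. For free odometers, these subgroups of the full group appear in \cite[Section~4]{CM2016}; see also \cite{Matui2013}. The point here is that they make sense, and suffice, when the element of $A$ is not unique.

\begin{lemma}\label{lem-level}
\begin{enumerate}
\item $A[\cP]$ is a group which contains $A$ and permutes the cells of $\cP$. On each cell, $A$ and $A[\cP]$ have the same holonomy group.
\item If $B\subset[[A]]$ is a finitely generated subgroup, there is a partition $\cQ$ such that $B\subset A[\cP]$ for every $A$-invariant partition $\cP$ refining $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in A[\cP]$ agrees with $a\in A$ on a cell $W$, then $f(W)=aW$ is a cell, and $f^{-1}$ agrees with $a^{-1}$ on it. If $f'\in A[\cP]$ agrees with $a'$ on $aW$, then $f'f$ agrees with $a'a$ on $W$. If $f(W)=W$, then $a$ stabilizes $W$ and $f|W=a|W$. This proves (1).

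For (2), choose $\cQ$ so that each of finitely many generators of $B$ agrees with an element of $A$ on each cell of $\cQ$. If $\cP$ refines $\cQ$, then the group $A[\cP]$ contains these generators.
\end{proof}

\begin{prop}\label{prop-common}
Let $A,B\subset\Homeo(\fX)$ be finitely generated groups with $[[A]]=[[B]]$, and suppose that $A$ is equicontinuous. Then $B$ is equicontinuous, and there is a partition $\cP$, invariant under both groups, with $A[\cP]=B[\cP]$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem-level}(2) to $B\subset[[A]]$ and to $A\subset[[B]]$, and let $\cQ$ refine the two resulting partitions. By Lemma~\ref{lem-partitions}, any given partition and $\cQ$ have a common refinement $\cP$ which is $A$-invariant. Then $B\subset A[\cP]$, so $\cP$ is $B$-invariant. Hence $B$ is equicontinuous, again by Lemma~\ref{lem-partitions}. As $\cP$ is $B$-invariant and refines $\cQ$, we also have $A\subset B[\cP]$. The two inclusions give $B[\cP]\subset A[\cP]\subset B[\cP]$.
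\end{proof}

The assertion that $B$ is equicontinuous is \cite[Proposition~3.1]{HL2022}.

\begin{proof}[Proof of Corollary~\ref{cor-class}]
Let $A\in\cC$ be the image in $\Homeo(\fX)$ of the group acting equicontinuously. We may regard $\G_2$ as a subgroup of $[[A]]$. By Lemmas~\ref{lem-partitions} and~\ref{lem-level}, we have $\G_2\subset A[\cP]$ for some $A$-invariant $\cP$. The holonomy group of $\G_2$ on each cell is then contained in that of $A$, which is a quotient of a subgroup of $A$. By \eqref{eq-embed}, a subgroup of finite index in $\G_2$ belongs to $\cC$, and hence so does $\G_2$.
\end{proof}

\section{Return equivalence}\label{sec-return}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Set $A=\Phi_1(\G_1)$ and $B=\Phi_2(\G_2)$.

Assume (1), and identify the spaces so that $[[A]]=[[B]]$. Then $\Phi_2$ is minimal, and it is equicontinuous by Proposition~\ref{prop-common}. Let $\cP$ be the partition given by that proposition, and let $W$ be a cell. Then $W$ is adapted for both actions. By minimality, its index for either action is the number of cells of $\cP$. By Lemma~\ref{lem-level}(1), both holonomy groups on $W$ equal the holonomy group of $A[\cP]=B[\cP]$. This proves (2).

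Assume (2). We extend the conjugacy as in \cite[Theorem~3.3]{CM2016}. Let $h_0\colon W_1\to W_2$ conjugate $H_{1,W_1}$ onto $H_{2,W_2}$, and let $k$ be the common index. Choose $a_1,\dots,a_k\in A$ and $b_1,\dots,b_k\in B$ such that the sets $a_jW_1$ partition $\fX_1$ and the sets $b_jW_2$ partition $\fX_2$. Define a homeomorphism $h\colon\fX_1\to\fX_2$ by $h=b_jh_0a_j^{-1}$ on $a_jW_1$.

Given $a\in A$ and $j$, let $\ell$ be such that $aa_jW_1=a_\ell W_1$. Then $a_\ell^{-1}aa_j$ stabilizes $W_1$, so $h_0(a_\ell^{-1}aa_j)h_0^{-1}=b|W_2$ for some $b\in B$. It follows that $hah^{-1}=b_\ell b b_j^{-1}$ on $b_jW_2$. Thus $hAh^{-1}\subset[[B]]$, and by symmetry $h^{-1}Bh\subset[[A]]$.
\end{proof}

Without the condition on indices, we obtain Morita equivalence of the groupoids of germs. For a clopen set $U$, a \emph{germ over $U$} is the germ of some $\Phi(g)$ at a point $x\in U$ with $gx\in U$.

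\begin{cor}\label{cor-morita}
Two odometers of finitely generated groups are return equivalent if and only if some homeomorphism between non-empty clopen sets $U_1\subset\fX_1$ and $U_2\subset\fX_2$ carries the germs over $U_1$ onto the germs over $U_2$.
\end{cor}

\begin{proof}
An isomorphism of holonomy actions has this property. Conversely, identify $U_1$ with $U_2$. Choose $V\subset U_1$ adapted for $\Phi_1$, and then $V'\subset V$ adapted for $\Phi_2$. Extending the elements of $H_{2,V'}$ by the identity on $V\setminus V'$ gives a finitely generated subgroup of $[[H_{1,V}]]$. By Lemmas~\ref{lem-partitions} and~\ref{lem-level}, this subgroup and $H_{1,V}$ preserve a common partition of $V$ which has a cell $W\subset V'$. By (A3), $W$ is adapted for both actions. The finitely generated groups $H_{1,W}$ and $H_{2,W}$ have the same germs, hence the same full group. By Theorem~\ref{thm-main} their actions are return equivalent, and by (A3) so are $\Phi_1$ and $\Phi_2$.
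\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
The action $\Phi$ has a quasi-analytic adapted set, namely $\fX$ itself or the set given by Lemma~\ref{lem-noether}. By Lemma~\ref{lem-partitions}, some clopen set has an infinite orbit. Since all orbits of points are infinite, this set is a finite union of clopen sets each having three pairwise disjoint translates. So there are a clopen set $U$ with infinite orbit and $g_1,g_2\in\G$ such that $U$, $g_1U$, $g_2U$ are pairwise disjoint.

Let $t_i$ be the involution equal to $g_i$ on $U$, to $g_i^{-1}$ on $g_iU$, and to the identity elsewhere. Let $\G'\subset\Homeo(\fX)$ be generated by $\Phi(\G)$, $t_1$ and $t_2$. Then $[[\G']]=[[\Phi(\G)]]$, so the two actions are continuously orbit equivalent.

Suppose that $\G'$ had a quasi-analytic adapted set $W$. The fixed set of $t_i$ is open. If it meets a $\G'$-translate of $W$, then $t_i$ preserves this translate and is the identity on it. So the complement $U\cup g_iU$ of the fixed set is a union of translates of $W$. The same is then true of $U=(U\cup g_1U)\cap(U\cup g_2U)$. Hence $U$ has a finite orbit, a contradiction.

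By Lemma~\ref{lem-noether}, $\G'$ is not Noetherian, so it is not virtually nilpotent. By (A1) and (A2), every adapted set for $\Phi$ contains a quasi-analytic one. By (A3), a return equivalence would carry this to a quasi-analytic adapted set for $\G'$. So the actions are not return equivalent.
\end{proof}

\section{Nilpotent actions}\label{sec-nilpotent}

\subsection{The acting group}
We first record a sharper form of \cite[Theorem~1.1]{HL2022}. For part (3), compare the discussion of coherent actions in \cite{HL2026}.

\begin{prop}\label{prop-acting}
Let $(\fX_1,\G_1,\Phi_1)$ be an effective nilpotent Cantor action, continuously orbit equivalent to an effective action $(\fX_2,\G_2,\Phi_2)$ of a countable group.
\begin{enumerate}
\item The actions are return equivalent if and only if $\G_2$ is finitely generated. In that case $\Phi_2$ is a nilpotent Cantor action.
\item If $\Phi_2$ is topologically free, then $\G_2$ is finitely generated.
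\item If $\G_2$ is finitely generated, and for each $i$ either $\Phi_i$ is topologically free or $\G_i$ is nilpotent, then $\G_1$ and $\G_2$ are commensurable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\G_2$ is finitely generated, the actions are return equivalent and $\Phi_2$ is an odometer, by Theorem~\ref{thm-main}. If they are return equivalent, then by \eqref{eq-embed} a subgroup of finite index in $\G_2$ embeds in a finite power of a holonomy group of $\Phi_1$. So $\G_2$ is finitely generated and virtually nilpotent.

(2) Identify the spaces. Since $\G_1$ is finitely generated, $\G_1\subset[[B]]$ for a finitely generated subgroup $B\subset\G_2$. Then $\G_2\subset[[B]]$. Each element of $\G_2$ thus agrees with an element of $B$ on a non-empty open set, and so belongs to $B$.

(3) By (1), it suffices to show that the kernel $N$ of $\G_{i,W}\to H_{i,W}$ is finite for every adapted set $W$, because $\G_i$ is virtually torsion-free. If $\Phi_i$ is topologically free, $N$ is trivial. Suppose that $\G_i$ is nilpotent and $N$ is infinite. Choose a torsion-free subgroup $\Lambda\subset\G_{i,W}$, normal and of finite index in $\G_i$. The non-trivial normal subgroup $N\cap\Lambda$ of $\Lambda$ contains an element $z\neq e$ of the center of $\Lambda$. The group $\G_i$ acts on this free abelian center unipotently and through a finite quotient, hence trivially. So $z$ is central in $\G_i$. It is then the identity on every translate of $W$, contradicting effectiveness.
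\end{proof}

The first part is not vacuous. The countable group $\G_2=[[\Phi_1(\G_1)]]$ contains arbitrarily large finite symmetric groups, so it is not a finitely generated virtually nilpotent group. Its action is therefore not return equivalent to $\Phi_1$.

\subsection{Malcev completions}
We use the notation of Definition~\ref{def-datum}. A \emph{lattice} is a finitely generated subgroup of $G_\mQ$ which spans $\fg$. We need the following standard facts; see \cite[Chapter~6]{Segal1983} for Malcev's theory.

\begin{itemize}
\item[(M1)] Every non-trivial finitely generated torsion-free nilpotent group is isomorphic to a lattice in some $G_\mQ$. Subgroups of finite index in lattices are lattices, and the intersection of two lattices has finite index in both. An isomorphism between lattices extends uniquely to an isomorphism of the Lie algebras.
\item[(M2)] $G_\mQ$ is dense in $G_\mA$. Closure is a bijection from the lattices onto the compact open subgroups of $G_\mA$, with inverse $K\mapsto K\cap G_\mQ$. The closure of a lattice is its profinite completion.
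\item[(M3)] Additive Haar measure on $\fg\otimes\mA$ is a two-sided Haar measure on $G_\mA$. So $L_\mA$ is unimodular, and $\phi\in\Aut(\fg)$ multiplies the measures of subsets of $G_\mA$ by $|\det\phi|^{-1}$.
\item[(M4)] If $G_\mQ$ is a normal subgroup of finite index in a group $E$, then it has a complement in $E$, and any two complements are conjugate under $G_\mQ$.
\end{itemize}

To see (M2), let $M$ be the $\mZ$-span of a basis of $\fg$, scaled so that $nM$ is closed under the group law for all $n\geq1$. These groups are lattices, and every lattice contains one of them. Their closures $nM\otimes\widehat{\mZ}$ form a neighborhood basis of the identity in $G_\mA$ and meet $G_\mQ$ in $nM$. For (M3), translations are unipotent triangular in suitable coordinates. For (M4), use induction on the nilpotency class and the vanishing of $H^1$ and $H^2$ of a finite group with coefficients in a $\mQ$-vector space.

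For $\gamma\in L_\mQ$, let $\Ad(\gamma)\in\Aut(\fg)$ denote conjugation by $\gamma$ on $G_\mQ$. Then
\begin{equation}\label{eq-unipotent}
\Ad(\gamma)\ \text{is unipotent}\iff\gamma\in G_\mQ .
\end{equation}
Indeed, inner automorphisms are unipotent. If $\gamma=(g,f)$, then $\Ad(\gamma)$ and $f$ induce the same map on $\fg/[\fg,\fg]$. If this map is unipotent, then so is $f$, as $\fg$ is nilpotent. Having finite order, $f$ is trivial.

\subsection{Model actions}
Fix an adelic datum. For a compact open subgroup $K\subset L_\mA$ containing $D$, set $\G(K)=K\cap L_\mQ$. By (M2), $\G(K)$ is dense in $K$, so it projects onto $F$. Moreover, $\G(K)\cap G_\mQ$ is a lattice, and $K$ is the profinite completion of $\G(K)$.

\begin{lemma}\label{lem-model}
The action of $\G(K)$ on $K/D$ is a topologically free nilpotent Cantor action. Its adapted sets are the translates of the sets $K'/D$, where $K'$ is an open subgroup with $D\subset K'\subset K$. The set $K'/D$ has index $[K:K']$ and holonomy group $\G(K')$.
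\end{lemma}

\begin{proof}
The profinite group $K$ acts transitively on $K/D$, so its dense subgroup $\G(K)$ acts minimally and equicontinuously, and the two groups have the same orbits on clopen sets. The sets $K'/D$ are adapted, and their translates form a basis of the topology. Conversely, the stabilizer $K'\subset K$ of an adapted set containing the point $eD$ is open, contains $D$, and is transitive on that set. So the set is $K'/D$, and its stabilizer in $\G(K)$ is $\G(K')$.

Let $N$ be the kernel of the action of $\G(K')$ on $K'/D$, and let $\Lambda=\G(K')\cap G_\mQ$. Note that $N\subset D$. If $N\cap\Lambda$ were non-trivial, it would meet the center of $\Lambda$ non-trivially. Since $\Lambda$ spans $\fg$, this center is central in $G_\mQ$, contrary to Definition~\ref{def-datum}(1). Hence the normal subgroups $N$ and $\Lambda$ of $\G(K')$ meet trivially, and so commute. Thus $\Ad$ is trivial on $N$. By \eqref{eq-unipotent}, $N\subset\Lambda$, so $N$ is trivial.

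As $K'$ was arbitrary, the action of $\G(K)$ is topologically free. Since $\G(K)$ is infinite, $K/D$ is infinite. Being also homogeneous, it is a Cantor space.
\end{proof}

\begin{defn}\label{def-has}
An adapted set $W$ of an odometer \emph{has datum} $(\fg,F,D,\mu)$ if, for some compact open subgroup $K\supset D$ with $\mu(K)=1/k(W)$, its holonomy action is isomorphic to the action of $\G(K)$ on $K/D$.
\end{defn}

By Lemma~\ref{lem-model}, (A1) and (A3), all translates and all adapted subsets of $W$ then have the same datum.

\begin{prop}\label{prop-exist}
Every nilpotent Cantor action has an adapted set which has a datum. Every datum arises in this way from a topologically free nilpotent Cantor action.
\end{prop}

\begin{proof}
Given a datum, choose $K\supset D$ with $\mu(K)=1/k$ for an integer $k$. Let $\G(K)\times\mZ/k\mZ$ act on $K/D\times\mZ/k\mZ$ by the product action. This action is topologically free, and the adapted set $K/D\times\{0\}$ has the given datum.

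Conversely, take a nilpotent Cantor action and, by Lemma~\ref{lem-noether}, a quasi-analytic adapted set $U$. The group $H_U$ is infinite, finitely generated and virtually nilpotent. Choose a torsion-free nilpotent normal subgroup $\Lambda\subset H_U$ of finite index, and realize it as a lattice in some $G_\mQ$. By (M1), conjugation extends to an action of $H_U$ on $G_\mQ$. The group
$$E=(G_\mQ\rtimes H_U)\big/\{(\lambda^{-1},\lambda)\mid\lambda\in\Lambda\}$$
contains $H_U$, and contains $G_\mQ$ as a normal subgroup with quotient $H_U/\Lambda$. By (M4), $E=G_\mQ\rtimes F'$ for a finite group $F'$. Let $F''$ be the image of $F'$ in $\Aut(\fg)$. We obtain a homomorphism $\rho\colon H_U\to G_\mQ\rtimes F''$ which is the identity on $\Lambda$, and so has finite kernel.

Choose $x\in U$ with trivial stabilizer in $H_U$, and adapted sets $U\supset W_1\supset W_2\supset\cdots$ with intersection $\{x\}$. Let $S_\ell\subset H_U$ be the stabilizer of $W_\ell$. These groups decrease and have trivial intersection. By topological freeness, restriction identifies $S_\ell$ with $H_{W_\ell}$. Fix $\ell$ so large that $S_\ell$ meets $\ker\rho$ trivially, and that all $S_m$ with $m\geq\ell$ have the same image $F$ in $F''$. We regard $S_\ell$ as a subgroup of $L_\mQ=G_\mQ\rtimes F$ by means of $\rho$.

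The group $S_\ell\cap G_\mQ$ is a lattice, and has finite index in $S_\ell$. By (M2), the closure $K$ of $S_\ell$ in $L_\mA$ is a compact open subgroup, $K\cap L_\mQ=S_\ell$, and $K$ is the profinite completion of $S_\ell$. The odometer action of $S_\ell$ on $W_\ell$ therefore extends to a continuous transitive action of $K$. Let $D\subset K$ be the stabilizer of $x$, so that $W_\ell\cong K/D$.

The stabilizer of $W_m$ in $K$ is the closure of $S_m$, and $D$ is the intersection of these closures. Each of them projects onto $F$, so by compactness $D$ does too. Also $D\cap L_\mQ$ is the stabilizer of $x$ in $S_\ell$, which is trivial. Normalize Haar measure by $\mu(K)=1/k(W_\ell)$. Then $W_\ell$ has datum $(\fg,F,D,\mu)$.
\end{proof}

\subsection{Comparison of models}
The next lemma is a rational form of the second Bieberbach theorem for almost-crystallographic groups; compare \cite{Dekimpe1996}.

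\begin{lemma}\label{lem-extend}
Given two data and compact open subgroups $K_i\supset D_i$, let $\theta\colon\G(K_1)\to\G(K_2)$ be an isomorphism. Then there are an isomorphism $\phi\colon\fg_1\to\fg_2$ with $\phi F_1\phi^{-1}=F_2$ and an element $q\in G_{2,\mQ}$ such that $\theta(\gamma)=q\,\phi_*(\gamma)\,q^{-1}$ for all $\gamma\in\G(K_1)$.
\end{lemma}

\begin{proof}
Set $\Lambda_i=\G(K_i)\cap G_{i,\mQ}$. The group $\Lambda=\Lambda_1\cap\theta^{-1}(\Lambda_2)$ is normal in $\G(K_1)$, and both $\Lambda$ and $\theta(\Lambda)$ are lattices. By (M1), $\theta|\Lambda$ extends to an isomorphism $\psi\colon\fg_1\to\fg_2$. For $\gamma\in\G(K_1)$ we have
\begin{equation}\label{eq-intertwine}
\psi\circ\Ad(\gamma)=\Ad(\theta(\gamma))\circ\psi,
\end{equation}
since both sides agree on $\Lambda$. By \eqref{eq-unipotent}, it follows that $\theta(\Lambda_1)=\Lambda_2$. So $\Lambda=\Lambda_1$.

We have $L_{i,\mQ}=G_{i,\mQ}\,\G(K_i)$. For $g\in G_{1,\mQ}$ and $\gamma\in\G(K_1)$, set $\Theta(g\gamma)=\psi(g)\theta(\gamma)$. This is well defined because $\psi=\theta$ on $\Lambda_1$, and it is a homomorphism by \eqref{eq-intertwine}. The same construction for $\theta^{-1}$ gives its inverse. Thus $\Theta(F_1)$ is a complement to $G_{2,\mQ}$ in $L_{2,\mQ}$. By (M4), it equals $qF_2q^{-1}$ for some $q\in G_{2,\mQ}$.

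The isomorphism $q^{-1}\Theta(\cdot)q$ restricts to $\phi=\Ad(q)^{-1}\psi$ on $G_{1,\mQ}$, and maps $F_1$ onto $F_2$. The image of $f\in F_1$ acts on $\fg_2$ as $\phi f\phi^{-1}$, and so is equal to it. Hence this isomorphism is $\phi_*$.
\end{proof}

\begin{prop}\label{prop-compare}
For $i=1,2$, let $\Phi_i$ be an odometer with an adapted set $V_i$ having datum $(\fg_i,F_i,D_i,\mu_i)$. The actions are return equivalent if and only if the data are weakly isomorphic. They are return equivalent by adapted sets of equal index if and only if the data are isomorphic.
\end{prop}

\begin{proof}
Suppose that the actions are return equivalent by $W_1$ and $W_2$. Replace $W_1$ by its non-empty intersection with a translate of $V_1$, and $W_2$ by the corresponding subset. Then do the same with the roles reversed. By (A2) and (A3), we still have a return equivalence, and the ratio $k(W_1)/k(W_2)$ is unchanged. Now each $W_i$ has the $i$-th datum.

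So there are compact open subgroups $K_i\supset D_i$ with $\mu_i(K_i)=1/k(W_i)$, an isomorphism $\theta\colon\G(K_1)\to\G(K_2)$, and a $\theta$-equivariant homeomorphism $h\colon K_1/D_1\to K_2/D_2$. Take $\phi$ and $q$ from Lemma~\ref{lem-extend}. Then $\Theta=q\,\phi_*(\cdot)\,q^{-1}$ is a topological isomorphism $L_{1,\mA}\to L_{2,\mA}$ extending $\theta$. By density, $\Theta(K_1)=K_2$ and $h$ is $\Theta$-equivariant. Hence $\Theta(D_1)$ is the stabilizer in $K_2$ of the point $h(eD_1)$, and so is conjugate to $D_2$. Thus $\phi$ is a weak isomorphism. By unimodularity,
$$\mu_2(\phi_*(K_1))=\mu_2(K_2)=1/k(W_2), \qquad\text{while}\qquad \mu_1(K_1)=1/k(W_1).$$
If the indices are equal, it follows that $\phi_*$ takes $\mu_1$ to $\mu_2$.

Conversely, use a weak isomorphism to identify $L_{1,\mA}$ with $L_{2,\mA}$, so that $D_2=yD_1y^{-1}$ for some $y\in L_\mA$. Let $K_i\supset D_i$ be the group associated to $V_i$ in Definition~\ref{def-has}. As $L_\mQ$ is dense, we can write $y=qu$ with $q\in L_\mQ$ and $u\in K_1$. The group $K_1'=qK_1q^{-1}=yK_1y^{-1}$ contains $D_2$, and $\G(K_1')=q\G(K_1)q^{-1}$. The homeomorphism
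$$K_1/D_1\to K_1'/D_2,\qquad vD_1\mapsto qvy^{-1}D_2,$$
is equivariant for conjugation by $q$. So the holonomy action on $V_1$ is isomorphic to that of $\G(K_1')$ on $K_1'/D_2$. Also $\mu_1(K_1')=\mu_1(K_1)=1/k(V_1)$.

Set $K=K_1'\cap K_2$. By Lemma~\ref{lem-model} and (A3), the set $K/D_2$ defines adapted sets $W_i\subset V_i$, with $k(W_i)=1/\mu_i(K)$, whose holonomy actions are both isomorphic to that of $\G(K)$ on $K/D_2$. So the actions are return equivalent, and the indices agree if $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-classify}]
Assign to an action a datum given by Proposition~\ref{prop-exist}. Its isomorphism class is independent of choices, by Proposition~\ref{prop-compare} applied to two copies of the action. Part (1) follows from Proposition~\ref{prop-compare} and Theorem~\ref{thm-main}, part (2) from Proposition~\ref{prop-compare}, and part (3) from Proposition~\ref{prop-exist}.
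\end{proof}

\begin{ex}\label{ex-abelian}
{\rm
An effective $\mZ^d$-odometer is the translation action on $\widehat{\mZ}^d/D$, for a closed subgroup $D$ with $D\cap\mZ^d=\{0\}$. Its datum has $\fg=\mQ^d$, trivial $F$, and $\mu(\widehat{\mZ}^d)=1$. By (M3), two such actions are continuously orbit equivalent if and only if $\phi(D_1)=D_2$ for some $\phi\in\GL_d(\mQ)$ with $\det\phi=\pm1$. This is the Pontryagin dual of the criterion in \cite{GPS2019,MS2022}.
}
\end{ex}

\begin{ex}\label{ex-square}
{\rm
Let $\fg$ be the Heisenberg algebra, with basis $X,Y,Z$, where $[X,Y]=Z$ is central. Let $\cH_n$ be the lattice generated by $X$, $Y$ and $Z/n$. It contains $\cH_1$ with index $n$. The free action of $\cH_n$ on its profinite completion has trivial $F$ and $D$, and measure $\mu_n=\mu_1/n$. So all these actions are return equivalent. Every $T\in\GL_2(\mQ)$ is induced on $\fg/[\fg,\fg]$ by an automorphism of $\fg$, and any such automorphism has determinant $(\det T)^2$. Hence the actions of $\cH_m$ and $\cH_n$ are continuously orbit equivalent if and only if $m/n$ is the square of a rational number.
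}
\end{ex}

\begin{ex}\label{ex-moduli}
{\rm
Keep this notation, let $K$ be the closure of $\cH_1$, and fix an odd prime $p$. For $t$ in the ring $\mZ_p$ of $p$-adic integers, let $D_t=\mZ_p\cdot(X+tY)$, a subgroup of the $p$-component of $K$. It meets its conjugate by $Y$ trivially. So the actions of $\cH_1$ on the spaces $K/D_t$ all have closure isomorphic to $K$ in the homeomorphism group, with point stabilizers isomorphic to $\mZ_p$. Conjugation does not change the image of $D_t$ in the abelianization. Thus, if the actions for $s$ and $t$ are return equivalent, then $[1:s]$ and $[1:t]$ lie in one orbit of $\GL_2(\mQ)$ on the projective line over $\mQ_p$. The family therefore meets continuum many return equivalence classes.
}
\end{ex}

\section{Virtual laws}\label{sec-laws}

We first express the relation $\sim$ algebraically.

\begin{prop}\label{prop-related}
Finitely generated groups satisfy $\G_1\sim\G_2$ if and only if there are subgroups $\G_i'\subset\G_i$ of the same finite index, and epimorphisms $\pi_i\colon\G_i'\to H$ onto one infinite residually finite group, such that $\ker\pi_i$ contains no non-trivial normal subgroup of $\G_i$.
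\end{prop}

\begin{proof}
If $\G_1\sim\G_2$, take $W_i$ from Theorem~\ref{thm-main}, and let $\pi_i$ be the restriction map from $\G_{i,W_i}$ to the holonomy group. This group has an effective odometer action, so it is infinite and residually finite. A normal subgroup of $\G_i$ contained in $\ker\pi_i$ acts trivially on every translate of $W_i$, and so is trivial.

Conversely, $H$ acts freely on its profinite completion $\widehat H$, which is a Cantor space. Let $\G_i'$ act through $\pi_i$, and form the induced action of $\G_i$ on $\G_i\times_{\G_i'}\widehat H$. This is an odometer. Its kernel is the largest normal subgroup of $\G_i$ inside $\ker\pi_i$, so it is effective. The copy of $\widehat H$ over the identity coset is an adapted set of index $[\G_i:\G_i']$, with holonomy action that of $H$ on $\widehat H$. Now apply Theorem~\ref{thm-main}.
\end{proof}

From here on we consider infinite, finitely generated, virtually nilpotent groups, and $\approx$ denotes the equivalence relation on them generated by $\sim$. Let $C_m$ be the cyclic group of order $m$, and let $N\wr C_m=N^m\rtimes C_m$. Wreath products are used in a similar way in \cite[Example~5.3]{HL2022}.

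\begin{lemma}\label{lem-moves}
\begin{enumerate}
\item If $\G_1$ and $\G_2$ are commensurable, then $\G_1\approx\G_2$.
\item Let $N$ be an infinite finitely generated nilpotent group, and let $\pi_j\colon N\to N_j$, for $1\leq j\leq m$, be epimorphisms whose kernels have trivial intersection. Then $N\approx N^m\approx N_1\times\cdots\times N_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $\G\approx\Lambda$ when $\Lambda\subset\G$ is a torsion-free nilpotent subgroup of finite index $k$. Such groups map onto $\mZ$, so we can choose $\Lambda'\subset\Lambda$ of index $2$ and $\Lambda''\subset\Lambda'$ of index $k$. Then $\Lambda'$ has index $2k$ in $\G$, and $\Lambda'\times\Lambda''$ has index $2k$ in $\Lambda'\wr C_2$. The projection $\Lambda'\times\Lambda''\to\Lambda'$ has a kernel which meets its conjugate under $C_2$ trivially. By Proposition~\ref{prop-related}, $\G\sim\Lambda'\wr C_2$. The case $k=1$ gives $\Lambda\sim\Lambda'\wr C_2$. Hence $\G\approx\Lambda$.

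(2) Set $P=N_1\times\cdots\times N_m$, which is infinite as it contains a copy of $N$. The kernel of $\pi_1\times\cdots\times\pi_m\colon N^m\to P$ and its cyclic shifts have trivial intersection. So $N\wr C_m\sim P\times C_m$ by Proposition~\ref{prop-related}, and $N^m\approx P$ by (1). Applying this with $\pi_1$ the identity and the other $\pi_j$ trivial gives $N^m\approx N$.
\end{proof}

We use Gruenberg's theorem that a finitely generated torsion-free nilpotent group is residually a finite $p$-group for every prime $p$. We also use that a subgroup of a finitely generated nilpotent group has finite index if its image in the abelianization does. See \cite[Chapter~1]{Segal1983} for background.

\begin{lemma}\label{lem-laws}
Let $\Lambda$ be a finitely generated torsion-free nilpotent group.
\begin{enumerate}
\item If $\Lambda$ has finite index in $\G$, the virtual laws of $\G$ are the laws of $\Lambda$.
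\item If $\Lambda$ can be generated by $r$ elements, and a word $w$ in $r$ letters is not a law of $\Lambda$, then $w(b_1,\dots,b_r)\neq e$ for some $b_1,\dots,b_r$ which generate a subgroup of finite index in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A virtual law of $\G$ holds in a subgroup $\Lambda'\subset\Lambda$ of finite index. If the prime $p$ does not divide this index, then $\Lambda'$ maps onto every finite $p$-quotient of $\Lambda$. So the law holds in all these quotients, and hence in $\Lambda$. The converse is clear.

(2) Choose $a_1,\dots,a_r\in\Lambda$ and a finite $2$-quotient $P$ of $\Lambda$ in which $w(a_1,\dots,a_r)$ is non-trivial. Let $Q$ be the largest elementary abelian $3$-quotient of $\Lambda$. The orders are coprime, so $\Lambda$ maps onto $P\times Q$. Choose $b_j$ with the same image in $P$ as $a_j$, and such that the images of $b_1,\dots,b_r$ generate $Q$. Then $w(b_1,\dots,b_r)\neq e$. The quotient of the abelianization of $\Lambda$ by the images of the $b_j$ is finitely generated and $3$-divisible, hence finite.
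\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-laws}]
The groups having a given word as a virtual law form a class to which Corollary~\ref{cor-class} applies. So $\G_1\approx\G_2$ implies that the virtual laws agree.

Conversely, suppose that they agree. Choose torsion-free nilpotent subgroups $\Lambda_i\subset\G_i$ of finite index. By Lemma~\ref{lem-laws}(1), they have the same laws. Choose $r$ such that both can be generated by $r$ elements, and let $N$ be the free group of rank $r$ modulo these laws. Then $N$ is infinite, finitely generated and nilpotent. By Lemma~\ref{lem-moves}(1), it suffices to show that $N\approx\Lambda$, where $\Lambda$ is either of the groups $\Lambda_i$.

By Lemma~\ref{lem-laws}(2), every non-trivial element of $N$ survives under some homomorphism $N\to\Lambda$ whose image has finite index. Finitely many such homomorphisms $\pi_1,\dots,\pi_m$ suffice. Indeed, if the intersection of the kernels chosen so far is non-trivial, choose one more homomorphism which is non-trivial on it. As $\Lambda$ is torsion-free, this lowers the Hirsch length of the intersection, so the process stops.

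The group $\pi_1(N)\times\cdots\times\pi_m(N)$ has finite index in $\Lambda^m$. Lemma~\ref{lem-moves} now gives
$$N\approx\pi_1(N)\times\cdots\times\pi_m(N)\approx\Lambda^m\approx\Lambda .\qedhere$$
\end{proof}

The virtual laws are a strictly finer invariant than the virtual nilpotency class. For example, the group of unipotent upper triangular $5\times5$ integer matrices and the group $\mZ^4\rtimes\mZ$ defined by a single unipotent Jordan block both have class $4$, but only the second is virtually metabelian. Also, chains are needed in Theorem~\ref{thm-laws}. The groups $\mZ$ and $\mZ^2$ have the same laws, but they are not related by $\sim$, by Proposition~\ref{prop-acting}(3).

\end{document}
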